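\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,geometry,mathtools,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\F}{\mathcal{F}}
\renewcommand{\emptyset}{\varnothing}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A positive formula for the matroidal Brion sum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Beck, Klivans, and Ross twisted Brion's sum for a generalized permutohedron $P$ by a matroid $\M$ and showed that the result $Q_\M(P)$ is a Laurent polynomial. We determine this Laurent polynomial. It is an explicit sum of lattice-point enumerators of trimmed faces of $P$, each multiplied by a product of factors $1-x_i$. Setting $x=1$ gives a combinatorial derivation of the positivity of matroid Euler characteristics, as those authors asked. We also identify the coefficients of $Q_\M(P)/\prod_i(1-x_i)$ with the Euler characteristics of the intersections of $P$ with orthants, and we prove that they form a log-concave array.
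\end{abstract}

\maketitle

\section{Introduction}

For a bounded set $X\subset\R^n$, write $q(X)\coloneqq\sum_{m\in X\cap\Z^n}x^m$. Brion's Formula \cite{brion} computes $q(P)$, for a lattice polytope $P$, from the cones at the vertices of $P$. Suppose that $P$ is a (lattice) generalized permutohedron. For $\sigma\in S_n$, let $v_P(\sigma)$ be the vertex that maximizes the linear functionals $b$ with $b_{\sigma(1)}>\dots>b_{\sigma(n)}$. The formula then reads
\begin{equation}\label{eq:brion}
\sum_{\sigma\in S_n}x^{v_P(\sigma)}Q(C_\sigma)=q(P),\qquad\text{where}\qquad Q(C_\sigma)\coloneqq\prod_{k=1}^{n-1}\frac{1}{1-x_{\sigma(k+1)}/x_{\sigma(k)}}.
\end{equation}
Given a matroid $\M$ on $[n]$ with greedy bases $B_\M(\sigma)$, Beck, Klivans, and Ross \cite{BKR} studied the twisted sum
\[
Q_\M(P)\coloneqq\sum_{\sigma\in S_n}x^{v_P(\sigma)}Q(C_\sigma)\prod_{i\notin B_\M(\sigma)}(1-x_i).
\]
They proved that it is a Laurent polynomial \cite[Theorem~1.1]{BKR}, and that for loopless $\M$ its value $\chi_\M(P)$ at $x=1$ is the matroid Euler characteristic of Larson, Li, Payne, and Proudfoot \cite{LLPP}. Their proof computes $Q_\M(P)$ by iterated divided differences, which give no control of signs. They asked whether the positivity of $\chi_\M(P)$ can be derived combinatorially from $Q_\M(P)$ \cite[Remark~4.4]{BKR}.

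Our goal is to supply the right-hand side of \eqref{eq:brion} for every matroid. We need two definitions. The \emph{trimming} of a generalized permutohedron $P\subset\R^E$ is the possibly empty polytope
\[
P^-\coloneqq\{y\in\R^E: y-e_i\in P\text{ for all }i\in E\}.
\]
This is the mirror image of a construction of Postnikov \cite[Section~11]{postnikov}.

A \emph{labeled flag} $\pi$ is a chain $\emptyset=T_0\subsetneq T_1\subsetneq\dots\subsetneq T_k=[n]$ together with distinct labels $c_1,\dots,c_{k-1}\in[n]$. We set $c_k=n+1$. For $i\in[n]$, let $T(i)$ be the smallest $T_j$ with $i\in T_j$ and $c_j>i$. Define $B_\pi\subseteq[n]$ by examining $i=n,n-1,\dots,1$ in turn:
\[
i\in B_\pi\iff i\text{ is a coloop of }\M|(K_i\cap T(i)),\qquad\text{where}\qquad K_i\coloneqq[i]\cup\{h\in B_\pi:h>i\}.
\]
We call $\pi$ \emph{admissible} if, for every $j<k$, the label $c_j$ lies in $T_j\setminus B_\pi$ and is a coloop of $\M|(K_{c_j}\cap T_j)$. We put
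\[
A_\pi\coloneqq[n]\setminus\big(B_\pi\cup\{c_1,\dots,c_{k-1}\}\big).
\]
The face of $P$ that maximizes $e_{T_1},\dots,e_{T_{k-1}}$ is a product $P_1\times\dots\times P_k$ of generalized permutohedra $P_j\subset\R^{T_j\setminus T_{j-1}}$.

\begin{theorem}\label{thm:main}
For any generalized permutohedron $P\subset\R^n$ and any matroid $\M$ on $[n]$,
\[
Q_\M(P)=\sum_{\pi\text{ admissible}}q\big(P_1^-\times\dots\times P_{k-1}^-\times P_k\big)\prod_{i\in A_\pi}(1-x_i).
\]
\end{theorem}

The index set depends only on $\M$. For the Boolean matroid it consists of the trivial flag, and we get \eqref{eq:brion}. For the uniform matroid $\mathsf U_{2,3}$ it consists of the trivial flag, with $A_\pi=\{3\}$, and the three flags with $k=2$, $c_1=3$, and $T_1\in\{\{3\},\{1,3\},\{2,3\}\}$. If $P$ is the hexagon whose vertices are the permutations of $(1,2,3)$, this gives
\[
Q_{\mathsf U_{2,3}}(P)=(1-x_3)\,q(P)+x_1x_2x_3^4(x_1+x_2)+x_1^3x_2x_3^3+x_1x_2^3x_3^3.
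\]

Theorem~\ref{thm:main} places $Q_\M(P)$ in the semiring generated by the $x_i^{\pm1}$ and the $1-x_i$. We write $F\succeq G$ when $F-G$ lies in this semiring. We will deduce that
\[
q(P)\succeq Q_\M(P)\succeq Q_{\M'}(P)\succeq0\qquad\text{for every quotient $\M'$ of $\M$},
\]
and that $Q_\M(P)$ is strictly positive on $(0,1]^n$ when $\M$ is loopless.

The inequality $\chi_\M(P)>0$, which concerns the single point $x=1$, is due to Eur, Fink, and Larson \cite{EFL}. They obtain it, along with the Macaulay property of $h^*$-vectors, from a Cohen--Macaulay union of toric strata, and hence of faces of $P$. Wang \cite{wang} later proved further nonequivariant positivity results with nef twists by tropical topology. In the equivariant setting, Berget and Fink \cite{BF} and Wang \cite{wang} describe sums twisted by several matroids, but without the polytope, through external activity complexes. Our proof uses only \eqref{eq:brion} and a telescoping sum. Its inductive step is similar in shape to the recursions for intersection numbers in \cite{capco,clarke}.

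\subsection{Coefficients}

The Laurent polynomial $Q_\M(P)$ refines the number $\chi_\M(P)$. Our second result shows that Euler characteristics in turn determine all of its coefficients. For $u\in\Z^n$, let $P_{\le u}\coloneqq\{y\in P:y_i\le u_i\text{ for all }i\}$, and set $\chi_\M(\emptyset)=0$.

\begin{theorem}\label{thm:coefficients}
For any generalized permutohedron $P\subset\R^n$ and any loopless matroid $\M$ on $[n]$,
\[
\frac{Q_\M(P)}{\prod_{i=1}^n(1-x_i)}=\sum_{u\in\Z^n}\chi_\M(P_{\le u})\,x^u.
\]
\end{theorem}

The hypothesis costs nothing, since turning a loop $i$ into a coloop divides $Q_\M(P)$ by $1-x_i$. In Section~\ref{sec:coefficients}, we rewrite Theorem~\ref{thm:coefficients} as a finite expansion of $Q_\M(P)$ in linearly independent terms with nonnegative coefficients.

\subsection{Log-concavity}

For the Boolean matroid, the coefficient of $x^u$ in Theorem~\ref{thm:coefficients} counts the lattice points of $P$ below $u$. For every matroid these coefficients are log-concave in all coordinate and root directions.

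\begin{theorem}\label{thm:logconcave}
Let $\M$ be loopless and let $H(u)\coloneqq\chi_\M(P_{\le u})$. For all $u\in\Z^n$ and $i,j\in[n]$,
\[
H(u)^2\ge H(u+e_i)\,H(u-e_i)\qquad\text{and}\qquad H(u)^2\ge H(u+e_i-e_j)\,H(u-e_i+e_j).
\]
\end{theorem}

Section~\ref{sec:logconcavity} proves a stronger, Lorentzian statement. Unlike the first two theorems, it relies on the Hodge theory of matroids, through a theorem of Berget, Eur, Spink, and Tseng \cite{BEST}.

\subsection{Open questions}

The question in \cite[Remark~4.4]{BKR} also covers the nonnegativity of $h^*$-vectors. We derive this combinatorially for a class of polytopes that includes all nondegenerate ones (Corollary~\ref{cor:hstar}). We do not derive it for every $P$, and we do not recover the Macaulay property. We also do not know whether $P\subseteq P'$ implies $Q_\M(P')\succeq Q_\M(P)$ for every matroid. By \eqref{eq:finite} below, this is equivalent to the monotonicity of $\chi_\M$ under inclusion, a weak form of a conjecture of Eur and Larson \cite{EL}.

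\section{Prerequisites}

Throughout, $E$ is a nonempty set of size $n$, and $S_E$ is the set of bijections $\sigma:[n]\to E$. We write $\sigma[k]=\{\sigma(1),\dots,\sigma(k)\}$, and $y(T)=\sum_{i\in T}y_i$ for $y\in\R^E$.

\subsection{Piecewise Laurent monomials}

A function $z:2^E\to\Z$ with $z(\emptyset)=0$ defines a \emph{piecewise Laurent monomial} $f=x^z$ by
\[
f_\sigma\coloneqq\prod_{k=1}^n x_{\sigma(k)}^{\,z(\sigma[k])-z(\sigma[k-1])}.
\]
Integer combinations of these are the \emph{piecewise Laurent polynomials}. For $\emptyset\subsetneq T\subsetneq E$, let $f|T$ and $f/T$ be the monomials on $T$ and $E\setminus T$ given by $U\mapsto z(U)$ and $U\mapsto z(T\cup U)-z(T)$. If $\sigma[k]=T$, then $\sigma$ splits into orderings $\sigma|T$ of $T$ and $\sigma/T$ of $E\setminus T$, and
\begin{equation}\label{eq:split}
f_\sigma=(f|T)_{\sigma|T}(f/T)_{\sigma/T},\qquad
(x_{\sigma(k)}-x_{\sigma(k+1)})\,Q(C_\sigma)=x_{\sigma(k)}\,Q(C_{\sigma|T})\,Q(C_{\sigma/T}).
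\end{equation}

An \emph{up-set} is a family $\U$ of subsets of $E$ that is closed under taking supersets, contains $E$, and omits $\emptyset$. Its indicator function $1_\U$ defines a monomial $\mu_\U$. Explicitly, $(\mu_\U)_\sigma=x_{\sigma(p)}$ for the least $p$ with $\sigma[p]\in\U$. We write $\ell\coloneqq\mu_{\{E\}}$, so that $\ell_\sigma=x_{\sigma(n)}$. Note that $(f\ell)|T=f|T$ and $(f\ell)/T=(f/T)\ell$.

\subsection{Generalized permutohedra}

We use standard facts from \cite{postnikov} and \cite[Chapter~44]{schrijver}. Generalized permutohedra are the polytopes
\[
P=\{y\in\R^E:y(E)=z(E)\text{ and }y(T)\le z(T)\text{ for all }T\},
\]
where $z=z_P$ is integral and submodular with $z(\emptyset)=0$. The monomial $f_P\coloneqq x^{z_P}$ has entries $x^{v_P(\sigma)}$. The face on which $y(T)=z(T)$ is $P|T\times P/T$, where $f_{P|T}=f_P|T$ and $f_{P/T}=f_P/T$. The sets $T$ that are \emph{tight} at $y\in P$, meaning that $y(T)=z(T)$, are closed under unions and intersections. The intersection of $P$ with a half-space $y_i\le c$, where $c\in\Z$, is empty or a generalized permutohedron.

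The trimming $P^-$ is cut out by $y(E)=z(E)+1$ and $y(T)\le z(T)$ for $T\subsetneq E$. Hence, for $i\in E$ and $m\in\Z^E$,
\begin{equation}\label{eq:trim}
m+e_i\in P^-\iff m\in P\text{ and no proper subset of $E$ containing $i$ is tight at $m$}.
\end{equation}

\subsection{Matroids and Euler characteristics}

We follow \cite{oxley}. The base polytope $P_\M$ has $z_{P_\M}=\rk_\M$ and $v_{P_\M}(\sigma)=e_{B_\M(\sigma)}$. If $\sigma[k]=T$, then
\begin{equation}\label{eq:greedy}
B_\M(\sigma)=B_{\M|T}(\sigma|T)\cup B_{\M/T}(\sigma/T).
\end{equation}
For a piecewise Laurent polynomial $f$, set
\[
Q_\M(f)\coloneqq\sum_{\sigma\in S_E}f_\sigma\,Q(C_\sigma)\prod_{i\notin B_\M(\sigma)}(1-x_i)\qquad\text{and}\qquad Q^-_\M(f)\coloneqq Q_\M(f\ell).
\]
We write $P$ in place of $f_P$, and we omit $\M$ when it is Boolean. By \cite[Theorem~1.1]{BKR}, $Q_\M(f)$ is a Laurent polynomial. Let $\chi_\M(f)$ be its value at $x=1$.

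The following facts are in \cite[Theorem~1.2, Corollary~3.4, and Theorem~4.3]{BKR}. If $\M$ has a loop, then $\chi_\M=0$. If $\M$ is loopless, then $\chi_\M(1)=1$, and $\chi_\M(x^z)$ depends only on the values of $z$ on flats and is unchanged when a modular function is added to $z$. Moreover, if $T$ is a nonempty proper flat and $\delta_T$ is the indicator function of $\{T\}$, then
\begin{equation}\label{eq:chirec}
\chi_\M(x^z)=\chi_\M(x^{z-\delta_T})+\chi_{\M|T}(x^z|T)\,\chi_{\M/T}(x^z/T).
\end{equation}

\section{Positivity}

In this section we prove Theorem~\ref{thm:main}. It comes from an identity that holds for every piecewise Laurent monomial. Given a labeled flag, write $f_j=(f|T_j)/T_{j-1}$, and use the same notation for minors of matroids.

\begin{theorem}\label{thm:general}
For any piecewise Laurent monomial $f$ and any matroid $\M$ on $[n]$,
\[
Q_\M(f)=\sum_{\pi\text{ admissible}}Q^-(f_1)\cdots Q^-(f_{k-1})\,Q(f_k)\prod_{i\in A_\pi}(1-x_i).
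\]
The same identity holds with $Q_\M^-(f)$ on the left and $Q^-(f_k)$ as the last factor. Each $B_\pi$ is a basis of $\M$, so $|A_\pi|+k-1=n-\rk(\M)$.
\end{theorem}

Theorem~\ref{thm:main} follows from this identity, \eqref{eq:brion}, and the next result.

\begin{proposition}\label{prop:trim}
For any generalized permutohedron $P$, we have $Q^-(P)=q(P^-)$.
\end{proposition}

We postpone the proofs and first record two consequences.

\begin{corollary}\label{cor:positive}
We have $Q_\M(P)\succeq0$ and $Q_\M^-(P)\succeq0$. If $\M$ is loopless, then $Q_\M(P)>0$ on $(0,1]^n$, and
\[
\chi_\M(P)=\sum_{\pi\text{ admissible},\ A_\pi=\emptyset}\big|(P_1^-\times\dots\times P_{k-1}^-\times P_k)\cap\Z^n\big|\ \ge\ 1.
\]
\end{corollary}

\begin{proof}
It only remains to find a nonzero term with $A_\pi=\emptyset$. Let $B$ be the greedy basis for the order $1<\dots<n$, and let $c_1>\dots>c_{k-1}$ be the elements outside $B$. Put $T_j=\{c_1,\dots,c_j\}$ for $j<k$. Then $T(i)=[n]$ for every $i$. An element $i$ is a coloop of $\M|([i]\cup B)$ exactly when $i\in B$, so $B_\pi=B$ by descending induction. Since $K_{c_j}\cap T_j=\{c_j\}$ and $c_j$ is not a loop, $\pi$ is admissible, and $A_\pi=\emptyset$. For $j<k$ the polytope $P_j$ lies in $\R^{\{c_j\}}$, so $P_j^-$ is a lattice point. Thus the term is nonzero.
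\end{proof}

\begin{corollary}\label{cor:hstar}
Let $\M$ be loopless of rank $r$. Suppose that $\dim P/T=n-|T|-1$ for all $T\subsetneq[n]$, where $P/\emptyset=P$. (This holds if the normal fan of $P$ is the braid fan.) Then $d\mapsto\chi_\M(dP)$ is a sum of Ehrhart polynomials of half-open $(r-1)$-dimensional faces of $P$. Its $h^*$-vector is the sum of their $h^*$-vectors, and so is nonnegative.
\end{corollary}

\begin{proof}
Apply Corollary~\ref{cor:positive} to $dP$ with $d\ge1$. Fix $\pi$ with $A_\pi=\emptyset$. For $j<k$, choose $a_j$ in the block $U_j=T_j\setminus T_{j-1}$ and put $\xi_j=|U_j|e_{a_j}-e_{U_j}$. For $\emptyset\subsetneq T\subsetneq U_j$, the number $\xi_j(T)$ is positive if $a_j\in T$ and negative otherwise. By \eqref{eq:trim}, the lattice points of $(dP_j)^-$ therefore correspond to the lattice points $m\in dP_j$ with $m+\epsilon\xi_j\in dP_j$ for small $\epsilon>0$.

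If $\dim P_j<|U_j|-1$ for some $j<k$, then some proper subset containing $a_j$ is tight on all of $P_j$, and the term vanishes for every $d$. Otherwise the face $F=P_1\times\dots\times P_k$ has dimension $n-k=r-1$, by the hypothesis on $P_k$. The term then counts lattice points in the $d$th dilate of $F$ with some facets removed. These are the facets visible from a generic point whose $j$th component lies far out in the direction $\xi_j$ for $j<k$, and whose last component is interior to $P_k$. Such a half-open polytope is a disjoint union of half-open lattice simplices of dimension $r-1$, so its $h^*$-vector is nonnegative \cite[Chapter~5]{BS}.
\end{proof}

We turn to the proofs, which all rest on the following lemma.

\begin{lemma}\label{lem:upset}
Let $\U$ be an up-set, let $\M$ be a matroid on $E$, and let $f$ be a piecewise Laurent monomial.
\begin{enumerate}
\item We have
\[
Q_\M(f\mu_\U)=Q_\M^-(f)+\sum_{T\in\U,\ T\ne E}Q^-_{\M|T}(f|T)\,Q_{\M/T}(f/T).
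\]
\item If $\M'$ is a matroid with $\rk_\M-\rk_{\M'}=1_\U$, then $Q_{\M'}(f)=Q_\M(f)-Q_\M(f\mu_\U)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\U$ is closed under supersets, there is a telescoping sum
\[
(\mu_\U)_\sigma=x_{\sigma(n)}+\sum_{k<n,\ \sigma[k]\in\U}(x_{\sigma(k)}-x_{\sigma(k+1)}).
\]
Insert it into $Q_\M(f\mu_\U)$ and group the terms by $T=\sigma[k]$. By \eqref{eq:split} and \eqref{eq:greedy}, the group indexed by $T$ is the stated product, because $\sigma(k)$ is the last element of $\sigma|T$. This proves (1).

For (2), let $(\mu_\U)_\sigma=x_h$. The hypothesis gives $e_{B_\M(\sigma)}-e_{B_{\M'}(\sigma)}=e_h$. So the product attached to $\M'$ at $\sigma$ is $1-x_h$ times the product attached to $\M$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:trim}]
We use induction on $|E|$. Fix $i\in E$ and let $\U=\{T:i\in T\}$, so that $\mu_\U=x_i$. Lemma~\ref{lem:upset}(1) for the Boolean matroid, together with \eqref{eq:brion} and the inductive hypothesis, gives
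\[
x_i\,q(P)=Q^-(P)+\sum_{i\in T\subsetneq E}q\big((P|T)^-\big)\,q(P/T).
\]
On the other hand, sort the lattice points $m$ of $P$ by the smallest tight set $T$ containing $i$. By \eqref{eq:trim}, the points $m+e_i$ with a given $T$ are the lattice points of $(P|T)^-\times P/T$, or of $P^-$ if $T=E$. Thus the displayed identity also holds with $q(P^-)$ in place of $Q^-(P)$.
\end{proof}

The next result is the inductive step for Theorem~\ref{thm:general}. For $i\in E$, let $\M^i$ be the direct sum of $\M\setminus i$ and the coloop $i$.

\begin{proposition}\label{prop:step}
If $i$ is not a coloop of $\M$, then
\[
Q_\M(f)=(1-x_i)\,Q_{\M^i}(f)+\sum_T Q^-_{\M^i|T}(f|T)\,Q_{\M^i/T}(f/T),
\]
where $T$ runs over the sets such that $i\in T$ and $i$ is a coloop of $\M|T$. The identity remains true when every $Q$ is replaced by $Q^-$.
\end{proposition}

\begin{proof}
Let $\U=\{T:i\in T\}$, and let $\mathcal V$ consist of those $T\in\U$ for which $i$ is not a coloop of $\M|T$. Then $\mathcal V$ is an up-set and $\rk_{\M^i}-\rk_\M=1_{\mathcal V}$. By Lemma~\ref{lem:upset}(2),
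\[
Q_\M(f)=Q_{\M^i}(f)-Q_{\M^i}(f\mu_{\mathcal V})=(1-x_i)\,Q_{\M^i}(f)+Q_{\M^i}(f\mu_\U)-Q_{\M^i}(f\mu_{\mathcal V}).
\]
By Lemma~\ref{lem:upset}(1), the last difference is the stated sum over $T\in\U\setminus\mathcal V$. For the second assertion, replace $f$ by $f\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
For $0\le i\le n$, let $\F_i$ be the set of admissible flags whose labels all exceed $i$. Whether $h\in B_\pi$ depends only on the members of $\pi$ with labels greater than $h$. Consequently, each element of $\F_{i-1}$ either lies in $\F_i$ or arises from a unique element of $\F_i$ by inserting a set with label $i$. Such an insertion does not change $B_\pi\cap\{i,\dots,n\}$.

For $\pi\in\F_i$, let $\M_{\pi,i}$ be the direct sum of $\M|K_i$ and the Boolean matroid on $[n]\setminus K_i$, where $K_0=B_\pi$. Writing $\N=\M_{\pi,i}$, define
\[
W_i(\pi)\coloneqq Q^-_{\N_1}(f_1)\cdots Q^-_{\N_{k-1}}(f_{k-1})\,Q_{\N_k}(f_k)\prod_{h\in A_\pi,\ h>i}(1-x_h).
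\]
We prove by descending induction on $i$ that
\begin{equation}\label{eq:stage}
Q_\M(f)=\sum_{\pi\in\F_i}W_i(\pi).
\end{equation}
For $i=n$, only the trivial flag occurs and $\M_{\pi,n}=\M$.

Now fix $i\ge1$ and $\pi\in\F_i$, and let $\N=\M_{\pi,i}$. All labels exceed $i$, so $T(i)$ is the first member $T_j$ that contains $i$. For any $T\supseteq T_{j-1}$ containing $i$,
\begin{equation}\label{eq:coloop}
i\text{ is a coloop of }(\N|T)/T_{j-1}\iff i\text{ is a coloop of }\M|(K_i\cap T).
\end{equation}
Taking $T=T_j$ shows that $i$ is a coloop of $\N_j$ exactly when $i\in B_\pi$.

If $i\in B_\pi$, then no set with label $i$ may be inserted. Also $K_{i-1}=K_i$, so $W_{i-1}(\pi)=W_i(\pi)$.

If $i\notin B_\pi$, then $i\in A_\pi$ and $\M_{\pi,i-1}=\N^i$. The function $\rk_{\N^i}-\rk_\N$ is $0$ on subsets of $T_{j-1}$ and $1$ on supersets of $T_j$. Hence $\N^i$ and $\N$ have the same minor on every block except the $j$th, where $(\N^i)_j=(\N_j)^i$. Apply Proposition~\ref{prop:step} to the $j$th factor of $W_i(\pi)$. Its first term gives $W_{i-1}(\pi)$. By \eqref{eq:coloop}, its other terms are indexed by the sets $T$ with $T_{j-1}\subsetneq T\subsetneq T_j$ such that $i\in T$ and $i$ is a coloop of $\M|(K_i\cap T)$. These are all the admissible insertions with label $i$, because a subset of $T_{j-1}$ does not contain $i$ and a superset of $T_j$ fails the coloop condition. The term indexed by $T$ is $W_{i-1}$ of the enlarged flag. This proves \eqref{eq:stage}.

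Finally, let $\pi\in\F_0$. Suppose that $i\in B_\pi$ lies in the block $T_j\setminus T_{j-1}$. Then $i$ is a coloop of $\M|(B_\pi\cap T_j)$, since $B_\pi\cap T_j\subseteq K_i\cap T(i)$. The elements outside $B_\pi$ are coloops of $\M_{\pi,0}$ by construction. So every block minor of $\M_{\pi,0}$ is Boolean, and \eqref{eq:stage} for $i=0$ is the desired identity. Replacing $f$ by $f\ell$ gives the version for $Q^-_\M$.

The same observation shows that $B_\pi$ is independent. It is also spanning, because passing from $K_i$ to $K_{i-1}$ never deletes a coloop of $\M|K_i$.
\end{proof}

Recall that $\M'$ is a \emph{quotient} of $\M$ if $\rk_\M-\rk_{\M'}$ is nondecreasing.

\begin{corollary}
If $\M'$ is a quotient of $\M$, then $Q_\M(P)\succeq Q_{\M'}(P)$. In particular, $q(P)\succeq Q_\M(P)$ for every matroid $\M$.
\end{corollary}

\begin{proof}
The Higgs lifts, with rank functions $\min(\rk_\M,\rk_{\M'}+j)$ for $j\ge0$, are matroids interpolating between $\M'$ and $\M$. So we may assume that $\rk_\M-\rk_{\M'}=1_\U$ for an up-set $\U$. Then $Q_\M(P)-Q_{\M'}(P)=Q_\M(f_P\mu_\U)\succeq0$, by both parts of Lemma~\ref{lem:upset} and Corollary~\ref{cor:positive}. The last assertion holds because every matroid is a quotient of the Boolean matroid.
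\end{proof}

\section{Coefficients}\label{sec:coefficients}

In this section we prove Theorem~\ref{thm:coefficients}, restated here together with its finite form.

\begin{theorem}\label{thm:coefficients2}
Let $\M$ be a loopless matroid on $[n]$ and let $P\subset\R^n$ be a generalized permutohedron. For every $u\in\Z^n$, the coefficients of the monomials $x^y$ with $y\le u$ in $Q_\M(P)$ sum to $\chi_\M(P_{\le u})$. Consequently, for any $b\in\Z^n$ with $P_{\le b}=P$,
\begin{equation}\label{eq:finite}
Q_\M(P)=\sum_{u\le b}\chi_\M(P_{\le u})\,x^u\prod_{i:\,u_i<b_i}(1-x_i).
\end{equation}
\end{theorem}

The sum in \eqref{eq:finite} is finite, and the products that appear in it are linearly independent. By Corollary~\ref{cor:positive}, the coefficient indexed by $u$ is positive whenever $P_{\le u}\ne\emptyset$.

\begin{lemma}\label{lem:orders}
Let $\M$ be loopless, let $i\in[n]$, and let $c\in\Z$.
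\begin{enumerate}
\item The degree of $Q_\M(P)$ in $x_i$ is at most $\max_{y\in P}y_i$.
\item Let $P'=P\cap\{y_i\le c\}$, and set $Q_\M(\emptyset)=0$. Then $x_i$ has exponent greater than $c$ in every monomial of $Q_\M(P)-Q_\M(P')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Regard each summand of $Q_\M(P)$ as a rational function of $x_i$, and write
\begin{equation}\label{eq:PT}
Q(C_\sigma)=\prod_{k=1}^{n-1}\frac{x_{\sigma(k)}}{x_{\sigma(k)}-x_{\sigma(k+1)}}.
\end{equation}
This has degree $-1$ in $x_i$ unless $i=\sigma(1)$, in which case it has degree $0$. The product over the complement of $B_\M(\sigma)$ has degree at most $1$ in $x_i$, and it has degree $0$ if $i=\sigma(1)$, since $i$ is not a loop. So the summand has degree at most $v_P(\sigma)_i$, which proves (1).

By \eqref{eq:PT}, the order of the summand at $x_i=0$ is $v_P(\sigma)_i+1$ if $i\ne\sigma(n)$, and $v_P(\sigma)_i$ if $i=\sigma(n)$. If $P'=\emptyset$, all these orders exceed $c$. Otherwise, compare the summands for $P$ and $P'$ at the same $\sigma$. If $v_P(\sigma)_i\le c$, then $v_{P'}(\sigma)=v_P(\sigma)$ and they cancel. If $v_P(\sigma)_i>c$, then $v_{P'}(\sigma)_i=c$ by convexity. In that case $i\ne\sigma(n)$, since otherwise $v_P(\sigma)$ would minimize $y_i$ on $P$. So both summands have order greater than $c$, which proves (2).
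\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coefficients2}]
Apply Lemma~\ref{lem:orders}(2) once for each coordinate. It shows that $Q_\M(P)$ and $Q_\M(P_{\le u})$ have the same coefficient of $x^y$ for all $y\le u$. By Lemma~\ref{lem:orders}(1), the second polynomial has no other monomials, so these coefficients sum to $\chi_\M(P_{\le u})$. This is Theorem~\ref{thm:coefficients}. Since $P_{\le u}=P_{\le\min(u,b)}$, summing a geometric series in each coordinate with $u_i\ge b_i$ gives \eqref{eq:finite}.
\end{proof}

\begin{remark}
If $\M=\mathsf U_{1,n}$, then $\chi_\M(P)=1$ for every $P$. When $P\subset\R^n_{\ge0}$, Theorem~\ref{thm:coefficients} then identifies $Q_\M(P)$ with the $K$-polynomial of the ideal generated by the monomials of $q(P)$. Herzog and Takayama \cite{HT} showed that this ideal has linear quotients, which gives an expression
\[
Q_{\mathsf U_{1,n}}(P)=\sum_{m\in P\cap\Z^n}x^m\prod_{i\in A(m)}(1-x_i).
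\]
No expression of this simpler form exists in general. For $\M=\mathsf U_{2,4}$, the recursion \eqref{eq:chirec} gives $\chi_\M(P)=1+\sum_iz_P(\{i\})-z_P([4])$. Taking $P=[e_1,e_2]+[e_3,e_4]$ in \eqref{eq:finite}, we find
\[
Q_\M(P)=(x_1+x_2)(x_3+x_4)-x_1x_2x_3x_4.
\]
This differs from $q(P)$, yet any nonempty $A(m)$ would leave a negative term of degree three.
\end{remark}

\section{Log-concavity}\label{sec:logconcavity}

In this section we prove Theorem~\ref{thm:logconcave} in the following stronger form. We refer to \cite{BH} for Lorentzian polynomials.

\begin{theorem}\label{thm:lorentzian}
Let $\M$ be a loopless matroid on $[n]$, let $P\subset\R^n$ be a generalized permutohedron, and let $H(u)=\chi_\M(P_{\le u})$. Choose $b\in\Z^n$ with $P_{\le b}=P$, and put $s=b([n])-z_P([n])$. Then
\[
\sum_{a\in\Z^n_{\ge0},\ |a|\le s}H(b-a)\,\frac{w_0^{\,s-|a|}}{(s-|a|)!}\,\frac{w_1^{a_1}}{a_1!}\cdots\frac{w_n^{a_n}}{a_n!}
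\]
is a Lorentzian polynomial.
\end{theorem}

If $\sum_\gamma c_\gamma w^\gamma/\gamma!$ is Lorentzian, then $c_\gamma^2\ge c_{\gamma+e_i-e_j}c_{\gamma-e_i+e_j}$ \cite[Proposition~4.4]{BH}. Taking $b$ large, we obtain both inequalities of Theorem~\ref{thm:logconcave}, the first by using the variable $w_0$.

We state the result of \cite{BEST} that we need in localized form. For a piecewise polynomial $g=(g_\sigma)$ in variables $t_i$ indexed by an $m$-element set, let $\int g$ be the value at $t=0$ of the polynomial
\[
\sum_\sigma\frac{g_\sigma}{\prod_{k=1}^{m-1}(t_{\sigma(k)}-t_{\sigma(k+1)})}.
\]
Only the part of $g$ of degree $m-1$ contributes, and $\int pg=p(0)\int g$ for any polynomial $p$. By \cite[Theorem~9.13]{BEST}, for any matroids $\mathsf L_0,\dots,\mathsf L_n,\N$ on this set, the polynomial
\begin{equation}\label{eq:BEST}
\int\ \prod_{h\notin B_\N(\sigma)}(1-w't_h)\ \prod_{i=0}^n\ \prod_{h\in B_{\mathsf L_i}(\sigma)}(1+w_it_h)
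\end{equation}
in $w',w_0,\dots,w_n$ becomes Lorentzian when each monomial $w^\gamma$ is replaced by $w^\gamma/\gamma!$.

We will realize the numbers $H(b-a)$ as coefficients of \eqref{eq:BEST}. The first lemma lets the matroid and the polytope trade places.

\begin{lemma}\label{lem:swap}
For loopless matroids $\M$ and $\N$ on $E$, we have $\chi_\M(\ell f_{-P_\N})=\chi_\N(\ell f_{-P_\M})$.
\end{lemma}

\begin{proof}
Let $\bar\sigma$ be the reverse of $\sigma$. Then $v_{-P_\N}(\sigma)=-e_{B_\N(\bar\sigma)}$, so \eqref{eq:PT} gives
\begin{equation}\label{eq:twoorigins}
Q_\M(\ell f_{-P_\N})=\sum_\sigma\frac{\prod_{h\notin B_\N(\bar\sigma)}x_h\ \prod_{h\notin B_\M(\sigma)}(1-x_h)}{\prod_{k=1}^{n-1}(x_{\sigma(k)}-x_{\sigma(k+1)})}.
\end{equation}
No summand has a pole along $x_i=0$. Every summand has degree at most $0$ in $x_i$, because looplessness gives $\sigma(1)\in B_\M(\sigma)$ and $\sigma(n)\in B_\N(\bar\sigma)$. Hence the Laurent polynomial \eqref{eq:twoorigins} is constant. Replacing each $x_i$ by $1-x_i$ and $\sigma$ by $\bar\sigma$ interchanges $\M$ and $\N$.
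\end{proof}

Let $\widetilde E=E_1\sqcup\dots\sqcup E_n$ with each $E_i$ finite and nonempty, and write $E_T=\bigcup_{i\in T}E_i$. Let $\widetilde\M$ be the matroid on $\widetilde E$ obtained from $\M$ by replacing each $i$ with parallel copies $E_i$.

\begin{lemma}\label{lem:parallel}
If $\M$ is loopless and $z(T)=\tilde z(E_T)$ for all $T\subseteq[n]$, then $\chi_{\widetilde\M}(x^{\tilde z})=\chi_\M(x^z)$.
\end{lemma}

\begin{proof}
We use induction on the rank. The flats of $\widetilde\M$ are the sets $E_T$ with $T$ a flat of $\M$, and the corresponding minors are related in the same way as $\widetilde\M$ and $\M$. Changing $\tilde z$ on a non-flat, or adding a modular function, affects neither side. Changing $\tilde z$ by $1$ on a nonempty proper flat changes both sides equally, by \eqref{eq:chirec} and induction. These moves reduce us to $\tilde z=0$, where both sides are $1$.
\end{proof}

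\begin{proof}[Proof of Theorem~\ref{thm:lorentzian}]
When $P_{\le u}\ne\emptyset$, the polytope $u-P_{\le u}$ lies in $\R^n_{\ge0}$, so it is the base polytope of a polymatroid $\rho_u$. Take $|E_i|=\rho_b(\{i\})+2$. Say that a loopless matroid $\N$ on $\widetilde E$ \emph{lifts} $u$ if
\[
\rk_\N(E_T)=\rho_u(T)+1\qquad\text{for all nonempty }T\subseteq[n].
\]
A matroid lifting $b$ exists by Helgason's construction \cite{helgason}, applied to the polymatroid that equals $\rho_b+1$ on nonempty sets.

Let $g=\ell f_{-P_{\widetilde\M}}$. Let $\mu_i$ be the monomial of the up-set $\{U:E_i\subseteq U\}$, so that $(\mu_i)_\sigma=x_{l_i(\sigma)}$, where $l_i(\sigma)$ is the last element of $E_i$ in $\sigma$. We claim that if $\N$ lifts $u$, then
\begin{equation}\label{eq:lift}
H(u-a)=\chi_\N\Big(g\prod_{i=1}^n(1-\mu_i)^{a_i}\Big)\qquad\text{for all }a\in\Z^n_{\ge0}.
\end{equation}

First let $a=0$. The monomial $\ell f_{-P_\N}$ comes from the function
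\[
\tilde z(U)=\rk_\N(\widetilde E\setminus U)-\rk(\N)+\delta_{\widetilde E}(U).
\]
We have $\tilde z(E_T)=\rho_u([n]\setminus T)-\rho_u([n])$, and this is the submodular function of the translate $P_{\le u}-u$. Lemmas~\ref{lem:parallel} and~\ref{lem:swap} give $H(u)=\chi_{\widetilde\M}(\ell f_{-P_\N})=\chi_\N(g)$.

Now let $a_i>0$. The principal truncation $\N'$ of $\N$ along $E_i$ has rank function
\[
\rk_{\N'}(U)=\min\big(\rk_\N(U),\ \rk_\N(U\cup E_i)-1\big).
\]
Thus $\rk_\N-\rk_{\N'}=1_\U$, where $\U$ consists of the sets whose closure in $\N$ contains $E_i$. A flat of $\N$ lies in $\U$ exactly when it contains $E_i$. By Lemma~\ref{lem:upset}(2) and linearity,
\[
\chi_{\N'}(f)=\chi_\N\big(f(1-\mu_\U)\big)=\chi_\N\big(f(1-\mu_i)\big)
\]
for every piecewise Laurent polynomial $f$. If $\rho_u(\{i\})=0$, then $P_{\le u-a}=\emptyset$ and $\N'$ has a loop, so both sides of \eqref{eq:lift} vanish. Otherwise $\N'$ is loopless, and it lifts $u-e_i$ because
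\[
\rho_{u-e_i}(T)=\min\big(\rho_u(T),\ \rho_u(T\cup\{i\})-1\big).
\]
So \eqref{eq:lift} follows by induction on $|a|$.

Fix $\N$ lifting $b$. Its rank is $s+1$. Write the right-hand side of \eqref{eq:lift} as in \eqref{eq:twoorigins} and substitute $x_h=1+t_h$, as in the exceptional Riemann--Roch formula of \cite{BEST}. The complement of $B_{\widetilde\M}(\bar\sigma)$ is $B_{\mathsf L_0}(\sigma)$, where $\mathsf L_0$ is the dual of $\widetilde\M$. Hence
\begin{equation}\label{eq:integral}
H(b-a)=\int\ \prod_{h\notin B_\N(\sigma)}(-t_h)\ \prod_{h\in B_{\mathsf L_0}(\sigma)}(1+t_h)\ \prod_{i=1}^n(-t_{l_i(\sigma)})^{a_i}.
\end{equation}
For $i\ge1$, let $\mathsf L_i$ be the matroid on $\widetilde E$ whose only circuit is $E_i$. Then
\[
\prod_{h\in B_{\mathsf L_i}(\sigma)}(1+w_it_h)=\prod_{h\in\widetilde E}(1+w_it_h)\cdot\sum_{d\ge0}(-t_{l_i(\sigma)})^dw_i^d,
\]
and the product over $\widetilde E$ may be dropped under $\int$. Comparing degrees, we see that \eqref{eq:integral} is the coefficient of $(w')^{|\widetilde E|-s-1}w_0^{s-|a|}w_1^{a_1}\cdots w_n^{a_n}$ in \eqref{eq:BEST}.

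The polynomial in the theorem is therefore obtained from the normalization of \eqref{eq:BEST} by differentiating $|\widetilde E|-s-1$ times with respect to $w'$ and then setting $w'=0$. Both operations preserve Lorentzian polynomials \cite[Theorem~2.10 and Corollary~2.11]{BH}.
\end{proof}

\end{document}
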